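\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n\setminus\{0\}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Isolated Singularities of $p$-Laplace Equations\\ with Fuchsian Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle a conjecture of Fraas and Pinchover on positive solutions of
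$-\Delta_pu+Vu^{p-1}=0$ near a point $\zeta\in\{0,\infty\}$ at which
$|x|^pV$ is bounded. It asserts that the quotient of any two such solutions
has a limit at $\zeta$, and that a positive Liouville theorem holds. For every
$n\ge2$ and every $p\notin\{2,n\}$, both assertions are false, even when $V$ is
smooth and $|x|^pV$ is arbitrarily small. The strong comparison principle fails
as well. For $1<p\le2$, and for $p\le4$ in the plane, we show that the
quotient does have a limit unless $V$ changes sign and the solutions have growth
exponent zero. In this range we also determine at which of the two points the
Liouville theorem holds. The proofs use spherical extrema, blow-down limits, a
global B\^ocher type theorem, and an energy trapping argument in Emden--Fowler
variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns positive solutions of
\begin{equation}\label{eq:main}
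 -\Delta_pu+Vu^{p-1}=0
\end{equation}
near an isolated singular point $\zeta$, which is either the origin or the
point at infinity. Throughout, $n\ge2$, $1<p<\infty$, and the potential $V$ is
locally bounded away from $\zeta$ and \emph{Fuchsian} at $\zeta$:
\begin{equation}\label{eq:fuchs}
 |x|^p|V(x)|\le\Lambda\qquad\text{in a punctured neighborhood of }\zeta .
\end{equation}
The question is whether \eqref{eq:fuchs} forces any two positive solutions to
be asymptotically proportional.

Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, and solutions are
weak solutions. We write $B_r=\{|x|<r\}$ and $S_r=\partial B_r$. Let $\Omega$ be
a domain containing the origin. A positive solution $u$ in
$\Omega\setminus\{0\}$ has \emph{minimal growth} in $\Omega$ if the following
holds for every smoothly bounded compact neighborhood $F\subset\Omega$ of the
origin: a positive supersolution in $\Omega\setminus F$, continuous in
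$\Omega\setminus\operatorname{int}F$, that dominates $u$ on $\partial F$
dominates $u$ in $\Omega\setminus F$. For isolated singular points, the
conjecture of Fraas and Pinchover \cite{FP1} comprises the following assertions
about a potential satisfying \eqref{eq:fuchs}.
\begin{itemize}[leftmargin=3.2em]
\item[(A)] For any two positive solutions $u,w$ near $\zeta$, the limit of
$w/u$ at $\zeta$ exists in $[0,\infty]$.
\item[(B$_0$)] If $\zeta=0$, any two positive solutions in
$\Omega\setminus\{0\}$ of minimal growth in $\Omega$ are proportional.
\item[(B$_\infty$)] If $\zeta=\infty$, any two positive solutions in $\R^n$ are
proportional.
\end{itemize}
The last two are the positive Liouville theorems.

In the linear case $p=2$ all three statements are true, as Pinchover
\cite{Pin} proved for general Fuchsian operators. One can then subtract two
solutions and apply the Harnack inequality to their difference. For $p\ne2$ and
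$V=0$, the theory goes back to Serrin \cite{Ser} and to Kichenassamy and V\'eron
\cite{KV}. Fraas and Pinchover \cite{FP1} verified the conjecture for radial
potentials and for weak Fuchsian potentials, that is, those that disappear after
finitely many dilation limits. Refined asymptotics were obtained in \cite{FP2},
and Giri and Pinchover \cite{GP} extended the theory to Morrey potentials. The
recent classifications \cite{XY,Yang} treat the Lane--Emden nonlinearity and do
not address quotients for a general $V$. To our knowledge, the conjecture was
open for every $p\ne2$.

Our starting point is the scheme by which Ma and Zang \cite{MZ} classify
isolated singularities of $k$-Hessian equations. An annular Harnack inequality
makes the rescalings compact, a global B\^ocher theorem identifies their limits,
and the spherical minimum and maximum are followed in Emden--Fowler variables.
We apply this scheme to the quotient $w/u$. Dilations and the extrema of the
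quotient are also used in \cite{Pin,FP1}, so what is missing is the B\^ocher
theorem.

There are two obstacles to such a theorem. First, the limiting potential is an
arbitrary function with $|x|^pV$ bounded, so no explicit solution is available.
Second, the limits are ordered solutions that touch, and one would like to
invoke a strong comparison principle. This principle is known away from
critical points \cite{Tol83}, and under sign and regularity conditions on the
right-hand side \cite{CT,DS}, but a solution of \eqref{eq:main} may be constant
on an open set. We get around this by localizing along level sets of the
solution instead of spheres. That requires the solution to vary by a definite
amount, and we show that the requirement cannot be removed.

The positive results hold in the range
\begin{equation}\label{eq:range}
 1<p\le2,\qquad\text{or}\qquad n=2\ \text{ and }\ 2<p\le4 .
\end{equation}
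We begin with the B\^ocher type theorem for blow-down limits.

\begin{theorem}\label{thm:bocher}
Assume \eqref{eq:range} and $|x|^p|V|\le\Lambda$ in $\Rp$. Let $U,W$ be positive
solutions of \eqref{eq:main} in $\Rp$ such that, for some $M\ge0$,
\begin{equation}\label{eq:extrema}
 \min_{S_r}\log\frac WU=0,\qquad \max_{S_r}\log\frac WU=M
 \qquad\text{for all }r>0 .
\end{equation}
Then $W\equiv U$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\osc_{\Rp}\log U>K$, where $K=K(n,p,\Lambda)$;
\item $V\ge0$ in $\Rp$, or $V\le0$ in $\Rp$.
\end{enumerate}
\end{theorem}

It yields (A) for potentials of one sign, and for solutions with power growth
or decay along some sequence.

\begin{theorem}\label{thm:limit}
Assume \eqref{eq:fuchs} and \eqref{eq:range}, and let $u,w$ be positive
solutions near $\zeta$. If $w/u$ has no limit in $[0,\infty]$ at $\zeta$, then
$V$ changes sign in every neighborhood of $\zeta$, and
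\begin{equation}\label{eq:zeroexp}
 \lim_{x\to\zeta}\frac{\log u(x)}{\log|x|}=0 .
\end{equation}
\end{theorem}

At the point where $|x|^{n-p}\to0$, the Liouville theorem needs no further
assumption on $V$.

\begin{theorem}\label{thm:liouville}
Statement \textup{(B$_0$)} is true for $1<p<2$ and all $n\ge2$. Statement
\textup{(B$_\infty$)} is true for $n=2$ and $2<p\le4$. Both are true throughout
\eqref{eq:range} if $V$ has one sign near $\zeta$.
\end{theorem}

The last theorem disproves the conjecture.

\begin{theorem}\label{thm:counter}
Let $p\notin\{2,n\}$ and $\varepsilon_0>0$. In each of the two statements below
there are a potential $V\in C^\infty(\Rp)$ with
\begin{equation}\label{eq:symbol}
 |x|^p|V|\le\varepsilon_0,\qquad |x|^{p+j}|\nabla^jV|\le C_j\quad(j\ge1),
\end{equation}
and solutions $1\le U\le W\le2$ of \eqref{eq:main} in $\Rp$, with the properties
listed.
\begin{enumerate}[label=\textup{(\roman*)}]
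\item The solutions $U,W$ are not proportional. If $p<n$, then $V=0$ in $B_1$
and both are solutions in $\R^n$. If $p>n$, then $V=0$ outside $B_1$ and both
have minimal growth in $\R^n$.
\item There are an open cone $\Gamma$ with vertex $0$ and a number $\lambda>1$
such that $W=U$ in $\Gamma$ and $W=\lambda U$ in $-\Gamma$.
\end{enumerate}
Thus \textup{(B$_\infty$)} fails for $p<n$ and \textup{(B$_0$)} fails for $p>n$.
Statement \textup{(A)} fails both at $0$ and at $\infty$, and the strong
comparison principle fails for positive solutions of \eqref{eq:main}.
\end{theorem}

In the range \eqref{eq:range} with $p\ne2$, the answer is therefore complete:
(A) fails at both points, and the Liouville theorem holds exactly at the point
where $|x|^{n-p}\to0$. We do not decide (A) for $p=n\ge3$. Outside
\eqref{eq:range}, we also do not decide the Liouville theorem at a point where
$|x|^{n-p}$ stays bounded. Remark~\ref{rem:pn} shows that $p\neq n$ cannot be
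dropped from Theorem~\ref{thm:counter}.

The four theorems rest on one observation. The function $\log(W/U)$ solves a
divergence form equation in which $V$ does not appear, and whose conductivity is
comparable to $(|\nabla\log U|+|\nabla\log W|)^{p-2}$. For the counterexample
we prescribe $U$, arranging its flat and sloped parts in layers around nested
horns that reach the singular point. When the quotient is close to a constant,
one kind of layer conducts much better than the other, and the horns are almost
insulated. It is known that degenerate coefficients can destroy regularity for
linear equations \cite{FSS}. Here the conductivity also depends on the unknown,
so its contrast has to be propagated together with the energy bound.

Section~\ref{sec:quotient} derives the equation for the quotient and proves
Theorem~\ref{thm:bocher}. Section~\ref{sec:positive} deduces
Theorems~\ref{thm:limit} and~\ref{thm:liouville}, and Section~\ref{sec:counter}
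proves Theorem~\ref{thm:counter}. The smoothness of the potential is verified in
Appendix~\ref{app:smooth}.

\section{Quotients of positive solutions}\label{sec:quotient}

We collect the local tools, reduce (A) to a global problem, and then solve that
problem in the range \eqref{eq:range}.

\subsection{Local estimates and the equation for the quotient}

The first lemma is standard. Part (i) combines the Harnack inequality \cite{Ser}
with interior $C^{1,\alpha}$ estimates \cite{DiB,Tol84}. The existence in (ii)
follows by minimizing the energy with the lower order term truncated between
$u_1$ and $u_2$, and the boundary estimate is Lieberman's \cite{Lie}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u>0$ solves \eqref{eq:main} in $B_{2r}\setminus\overline B_{r/2}$ and
$|x|^p|V|\le\Lambda$ there, then $|x||\nabla\log u|\le L(n,p,\Lambda)$ on $S_r$.
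On a domain, a sequence of positive solutions with locally uniformly bounded
potentials, normalized at one point, has a subsequence converging in
$C^1_\loc$. The limit is a positive solution for a weak$^*$ limit of the
potentials.
\item Let $\mathcal O$ be a smooth bounded domain, $V\in L^\infty(\mathcal O)$,
and let $0\le u_1\le u_2$ be bounded solutions in $W^{1,p}(\mathcal O)$. If
$g\in W^{1,p}(\mathcal O)$ and $u_1\le g\le u_2$, there is a solution $u$ with
$u_1\le u\le u_2$ and $u-g\in W^{1,p}_0(\mathcal O)$. For $C^{1,\alpha}$ boundary
values, the $C^{1,\alpha'}$ estimates hold up to the boundary.
\end{enumerate}
\end{lemma}

Put $A(\xi)=|\xi|^{p-2}\xi$ and
\[
 R(\xi,\eta)=|\xi|^p-pA(\eta)\cdot\xi+(p-1)|\eta|^p .
\]
By convexity, $R\ge0$, with equality only for $\xi=\eta$. For two positive
functions $U,W$ we shall always write
\[
 z=\log\frac WU,\qquad \xi=\nabla\log U,\qquad \eta=\nabla\log W,\qquad
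 Y=A(\eta)-A(\xi),
\]
so that $\nabla z=\eta-\xi$. Let $\rho=(|\xi|+|\eta|)^{p-2}$, with $\rho=0$
where $\xi=\eta=0$. Then
\begin{equation}\label{eq:vector}
 Y\cdot\nabla z\ge C^{-1}\rho|\nabla z|^2,\qquad |Y|\le C\rho|\nabla z|,\qquad
 R(\xi,\eta)+R(\eta,\xi)=p\,Y\cdot\nabla z,
\end{equation}
with $C=C(p)$. The next lemma is a form of Picone's identity \cite{AH}.

\begin{lemma}\label{lem:picone}
Let $U,W$ be positive solutions of \eqref{eq:main} in an open set. For Lipschitz
$\varphi$ with compact support,
\begin{equation}\label{eq:z}
 \int U^pY\cdot\nabla\varphi=\int U^pR(\xi,\eta)\varphi .
\end{equation}
If $\chi\ge0$ is Lipschitz and $\chi z$ has compact support, then
\begin{equation}\label{eq:cacc}
 p\int\chi\min\{U,W\}^p\,Y\cdot\nabla z\le\int|W^p-U^p|\,|Y|\,|\nabla\chi| .
\end{equation}
If $U$ is only a positive continuous supersolution and $\chi z^+$ has compact
support, then \eqref{eq:cacc} holds with both integrals taken over $\{z>0\}$.
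\end{lemma}

\begin{proof}
Test the equation for $W$ with $U^pW^{1-p}\varphi$ and the equation for $U$ with
$U\varphi$. The terms containing $V$ cancel on subtraction, and we get
\[
 \int Y\cdot\nabla(U^p\varphi)=(p-1)\int(|\eta|^p-|\xi|^p)U^p\varphi .
\]
This is \eqref{eq:z}, because
$(p-1)(|\eta|^p-|\xi|^p)-pY\cdot\xi=R(\xi,\eta)$. If $U$ is a supersolution and
$\varphi\ge0$, the equality in \eqref{eq:z} becomes $\le$. Now take
$\varphi=(e^{pz}-1)^+\chi$. Since $R\le pY\cdot\nabla z$, we have
\[
 pe^{pz}Y\cdot\nabla z-(e^{pz}-1)R\ge pY\cdot\nabla z\qquad\text{on }\{z>0\},
\]
which gives the last assertion. Interchanging $U$ and $W$ and adding gives
\eqref{eq:cacc}.
\end{proof}

In particular, the \emph{comparison principle} holds. Suppose that two solutions
are positive and continuous on the closure of a bounded open set and that
$W\le U$ on its boundary. Applying the last assertion to $\lambda U$ with
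$\lambda>1$ and $\chi=1$ shows that $(z-\log\lambda)^+$ is locally constant,
hence zero. So $W\le U$ inside.

\subsection{Spherical extrema and blow-down limits}

For positive solutions $u,w$ near $\zeta$, set
\[
 \underline z(r)=\min_{S_r}\log\frac wu,\qquad
 \overline z(r)=\max_{S_r}\log\frac wu .
\]
The following reduction is essentially contained in \cite{FP1}.

\begin{lemma}\label{lem:blowdown}
Assume \eqref{eq:fuchs}, and suppose that $w/u$ has no limit in $[0,\infty]$ at
$\zeta$. Then $\underline z$ and $\overline z$ have finite limits
$\underline z_*<\overline z_*$ at $\zeta$. If $r_j\to\zeta$ and $e\in S_1$, then
along a subsequence
\[
 \frac{u(r_jx)}{u(r_je)}\to U,\qquad
 e^{-\underline z_*}\frac{w(r_jx)}{u(r_je)}\to W
 \qquad\text{in }C^1_\loc(\Rp).
\]
The limits solve \eqref{eq:main} for a weak$^*$ limit of $r_j^pV(r_jx)$, and they
satisfy \eqref{eq:extrema} with $M=\overline z_*-\underline z_*>0$.
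\end{lemma}

\begin{proof}
For $r'<r<r''$, comparison in an annulus gives
\[
 \underline z(r)\ge\min\{\underline z(r'),\underline z(r'')\},\qquad
 \overline z(r)\le\max\{\overline z(r'),\overline z(r'')\}.
\]
Hence both functions have limits in $[-\infty,\infty]$ at $\zeta$. By
Lemma~\ref{lem:standard}(i), $\overline z-\underline z\le2\pi L$. The two limits
are different by hypothesis, so both are finite. The remaining assertions follow
from the compactness in Lemma~\ref{lem:standard}(i).
\end{proof}

\subsection{The global B\^ocher theorem}

When $p<2$, the weight $\rho$ is locally bounded below away from the common
critical points, but it need not be integrable. When $p>2$, it is locally
bounded but may vanish. In both cases the remedy comes from the level sets of
$U$.

\begin{proof}[Proof of Theorem~\ref{thm:bocher}]
Suppose that $M>0$, and put $\phi=\log U$. By \eqref{eq:z}, we have
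$\int U^pY\cdot\nabla\varphi\ge0$ for $\varphi\ge0$. Take $\varphi=f(z)\chi^2$,
where $f$ is $1/(z+\epsilon)$ or $(k-z)^+$, and $\chi$ is supported in a fixed
compact annulus. By \eqref{eq:vector} and the Cauchy--Schwarz inequality,
\begin{align}
 \int\rho\,|\nabla\log(z+\epsilon)|^2\chi^2&\le C\int\rho\,|\nabla\chi|^2,
 \label{eq:log}\\
 \int\rho\,|\nabla(k-z)^+|^2\chi^2&\le C\int\rho\,((k-z)^+)^2|\nabla\chi|^2 .
 \label{eq:dg}
\end{align}
In this proof $C$ may depend on $U$, $W$ and the annulus, but not on
$\epsilon$, $k$ or $\chi$.

\step{Step 1: four spheres.}
Let $H=\pi L$, so that $\osc_{S_r}\phi\le H$ for every $r$, and let $K=4H+3$.
Assume (i). The continuous function $r\mapsto\min_{S_r}\phi$ then has oscillation
greater than $3(H+1)$. So there are strictly monotone radii $r_0,r_1,r_2,r_3$
such that the numbers $\ell_i=\min_{S_{r_i}}\phi$ satisfy
$\ell_i=\ell_0+i(H+1)$. Note that
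\begin{equation}\label{eq:spheres}
 \ell_i\le\phi\le\ell_i+H\qquad\text{on }S_{r_i}.
\end{equation}

\step{Step 2: the case $1<p\le2$.}
Let $O$ be the component of $\{\ell_1-1<\phi<\ell_2\}$ that contains $S_{r_1}$.
By \eqref{eq:spheres}, it lies between $S_{r_0}$ and $S_{r_2}$. If $\kappa$ is
Lipschitz with compact support in $(\ell_1-1,\ell_2)$, then
$\chi=\kappa(\phi)\mathbf 1_O$ is Lipschitz with compact support in $O$. Since
$p\le2$, we have in $O$
\begin{equation}\label{eq:levelcut}
 \rho|\nabla\chi|^2\le\kappa'(\phi)^2|\xi|^p\le C\kappa'(\phi)^2,\qquad
 \rho|\nabla z|^2\ge C^{-1}|\nabla z|^2 .
\end{equation}

By \eqref{eq:log}, the gradients of $\log(1+z/\epsilon)$ are bounded in
$L^2_\loc(O)$ as $\epsilon\to0$. Suppose that $\{z=0\}$ has positive measure in
a ball compactly contained in $O$. Then the Poincar\'e inequality bounds
$\log(1+z/\epsilon)$ in $L^2$ of that ball, so $z=0$ there. Since $O$ is
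connected and $\max_{S_{r_1}}z=M>0$, it follows that $|\{z=0\}\cap O|=0$.

We now run De Giorgi's iteration. For $k>0$ and $j\ge0$, set
\begin{gather*}
 k_j=\tfrac k2(1+2^{-j}),\qquad
 J_j=\bigl(\ell_1-\tfrac14-2^{-j-2},\ \ell_1+H+\tfrac14+2^{-j-2}\bigr),\\
 O_j=\{x\in O:\ \phi(x)\in J_j,\ z(x)<k_j\}.
\end{gather*}
Choose $\kappa_j$ equal to $1$ on $J_{j+1}$ and to $0$ off $J_j$, with
$0\le\kappa_j\le1$ and $|\kappa_j'|\le2^{j+3}$. Let
$\chi_j=\kappa_j(\phi)\mathbf 1_O$. For a fixed Sobolev exponent $q>2$,
\eqref{eq:dg} and \eqref{eq:levelcut} give
\[
 (k_j-k_{j+1})^2|O_{j+1}|^{2/q}
 \le C\int\bigl|\nabla\bigl(\chi_j(k_j-z)^+\bigr)\bigr|^2\le C4^jk^2|O_j| .
\]
Thus $|O_{j+1}|\le(C16^j|O_j|)^{q/2}$, with $C$ independent of $k$. Since
$|O_0|\to0$ as $k\to0$, we have $|O_j|\to0$ as $j\to\infty$ when $k$ is small.
Therefore $z\ge k/2$ on $S_{r_1}$, contrary to \eqref{eq:extrema}.

\step{Step 3: the case $n=2$ and $2<p\le4$.}
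For $i=1,2,3$, let $\mathcal A_i$ be the open annulus between $S_{r_{i-1}}$ and
$S_{r_i}$. For $\lambda\in(\ell_i-1,\ell_i)$, the compact set
$\{\phi=\lambda\}\cap\mathcal A_i$ separates the two boundary circles, by
\eqref{eq:spheres}. In the plane, one of its components $\Gamma_\lambda$ then
does so too \cite[Chapter~V]{New}.

Two such continua with indices $i<i'$ enclose the circle $S_{r_i}$ between
them. By comparison and \eqref{eq:extrema}, $z$ cannot be positive on both, and
it cannot be less than $M$ on both. So at most one index has a continuum with
$\min z>0$, and at most one has a continuum with $\max z<M$. For some $i$,
therefore, $z(\Gamma_\lambda)=[0,M]$ for all $\lambda\in(\ell_i-1,\ell_i)$. For
almost every $\lambda$ the continuum $\Gamma_\lambda$ has finite length, and the
coarea formula gives
\[
 \int_{\mathcal A_i}|\xi|\,|\nabla\log(z+\epsilon)|
 \ge\int_{\ell_i-1}^{\ell_i}\int_{\Gamma_\lambda}|\nabla\log(z+\epsilon)|
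 \,d\mathcal H^1\,d\lambda\ge\log\Bigl(1+\frac M\epsilon\Bigr).
\]
On the other hand, $2<p\le4$ implies $|\xi|^2\le C\rho$ and $\rho\le C$ on
compact sets. By \eqref{eq:log} with an ordinary cutoff, the left side stays
bounded as $\epsilon\to0$. This contradiction completes case (i).

\step{Step 4: potentials of one sign.}
By case (i), we may assume that $\log U$ is bounded. If $V\le0$, then $U$ is
$p$-superharmonic. As in Lemma~\ref{lem:blowdown}, the minimum principle shows
that $\min_{S_r}U$ has a limit $\ell\in(0,\infty)$ as $r\to0$. Let $U',W'$ be
limits of $U(rx),W(rx)$ along a sequence $r\to0$. They again satisfy
\eqref{eq:extrema}, with the same $M$. The function $U'$ is $p$-superharmonic and
has minimum $\ell$ on every sphere, so $U'\equiv\ell$ by the strong minimum
principle. The limiting potential is therefore zero. Then $W'\ge\ell$ is
$p$-harmonic and attains the value $\ell$, so $W'\equiv\ell$ and $M=0$. If
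$V\ge0$, the same argument applies with $\max_{S_r}U$ in place of the minimum.
\end{proof}

\section{The subquadratic range and the plane}\label{sec:positive}

We first transfer the B\^ocher theorem to the singular point. The Liouville
theorems then follow, because solutions with growth exponent zero carry no
energy at a point where $|x|^{n-p}\to0$.

\subsection{Limits of quotients}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
A sign condition on $V$ near $\zeta$ passes to weak$^*$ limits. It is therefore
excluded by Lemma~\ref{lem:blowdown} and Theorem~\ref{thm:bocher}(ii).

Fix $e\in S_1$ and $N>1$. By Lemma~\ref{lem:blowdown} and
Theorem~\ref{thm:bocher}(i), every blow-down limit $U$ of $u$ satisfies
$\osc\log U\le K$. Hence
\[
 \limsup_{r\to\zeta}\bigl|\log u(Nre)-\log u(re)\bigr|\le K .
\]
Summing along a geometric sequence of radii and using
Lemma~\ref{lem:standard}(i), we obtain
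\[
 \limsup_{x\to\zeta}\frac{|\log u(x)|}{|\log|x||}\le\frac K{\log N}.
\]
Letting $N\to\infty$ proves \eqref{eq:zeroexp}.
\end{proof}

\begin{remark}\label{rem:pn}
If $p=n$ and $\log u$ is bounded near $\zeta$, then $w/u$ has a limit for every
positive solution $w$. Otherwise Lemma~\ref{lem:blowdown} gives a pair
satisfying \eqref{eq:extrema} with $M>0$ and $\log U$ bounded. By
\eqref{eq:cacc}, with $\chi$ varying on two dyadic annuli,
$\int_{\Rp}|\nabla z|^n<\infty$. But $|x||\nabla z|\le2L$ and $z$ oscillates by
$M$ on every sphere. By the Poincar\'e inequality, each dyadic annulus
contributes a fixed positive amount to this integral, a contradiction.
\end{remark}

\subsection{The positive Liouville theorems}

We use the functional $\mathcal Q(\varphi)=\int(|\nabla\varphi|^p+V\varphi^p)$
for bounded, compactly supported $\varphi\ge0$ in $W^{1,p}$. If $w$ is a
positive solution, testing its equation with $\varphi^pw^{1-p}$ gives
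\begin{equation}\label{eq:Q}
 \mathcal Q(\varphi)=\int R(\nabla\varphi,\varphi\nabla\log w).
\end{equation}
The argument below is the null sequence method of Pinchover and Tintarev
\cite{PT}.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Let $u,w$ be two solutions as in (B$_0$) or (B$_\infty$). By minimal growth in
the first case and by comparison in the second,
\[
 e^{\underline z(r)}u\le w\le e^{\overline z(r)}u
\]
in $\Omega\setminus B_r$ or in $B_r$, respectively. If $w/u$ has a limit at
$\zeta$, letting $r\to\zeta$ shows that $w/u$ is constant. By
Theorem~\ref{thm:limit}, this settles the case of potentials of one sign. In the
remaining cases we may assume \eqref{eq:zeroexp}. Since $p<n$ when $\zeta=0$ and
$p>n$ when $\zeta=\infty$, it follows that
\begin{equation}\label{eq:J}
 J(r):=r^{n-p}\max_{2r\le|x|\le3r}u^p\longrightarrow0\qquad\text{as }r\to\zeta .
\end{equation}

Let $\zeta=0$ and fix a small $r$. Exhaust $\Omega$ by smooth domains
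$\Omega_j\Subset\Omega$. By Lemma~\ref{lem:standard}(ii), there are solutions
$0\le u_j\le u$ in $\Omega_j\setminus\overline B_r$ that equal $u$ on $S_r$ and
vanish on $\partial\Omega_j$. A subsequence converges in $C^1_\loc$, and
uniformly near $S_r$, to a positive solution $u_\infty\le u$ that equals $u$ on
$S_r$. Minimal growth gives $u_\infty=u$.

Let $\chi=0$ in $B_{2r}$ and $\chi=1$ outside $B_{3r}$, with $0\le\chi\le1$ and
$|\nabla\chi|\le C/r$. Testing the equation for $u_j$ with $\chi^pu_j$ gives
\[
 \mathcal Q(\chi u_j)=\int_{B_{3r}\setminus B_{2r}}
 \bigl(|\nabla(\chi u_j)|^p-A(\nabla u_j)\cdot\nabla(\chi^pu_j)\bigr).
\]
By Lemma~\ref{lem:standard}(i), the limit of the right side is at most $CJ(r)$.
Fatou's lemma in \eqref{eq:Q} now yields
\[
 \int_{\Omega\setminus B_{3r}}u^pR(\nabla\log u,\nabla\log w)\le CJ(r).
\]
By \eqref{eq:J}, $\nabla\log u=\nabla\log w$, so $w/u$ is constant. For
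$\zeta=\infty$, the same computation with $\varphi=(1-\chi)u$ gives this
inequality with the integral over $B_{2r}$, and we let $r\to\infty$.
\end{proof}

\section{Layered potentials}\label{sec:counter}

In this section $p\notin\{2,n\}$. We prescribe one solution $U$, and obtain a
second one from Dirichlet problems on long annuli. The main task is to show that
the quotient retains two different boundary values as the annuli expand. We set
\[
 \gamma=|n-p|,\qquad p_-=\min\{p,2\},\qquad p_+=\max\{p,2\},\qquad
 \beta=\min\Bigl\{1,\frac\gamma{4p_++8}\Bigr\}.
\]
Three parameters $h,\varepsilon,\delta\in(0,1)$ will be chosen, in this order.
\emph{Constants written $C$ or $C_0$ depend only on $n$ and $p$.}

\subsection{Emden--Fowler variables and the first solution}

Write $x=e^{\sigma t}\theta$, where $\theta\in S_1$ and
$\sigma=\operatorname{sgn}(n-p)$. Let $D$ be the gradient on the cylinder
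$\R\times S_1$, and let $d\mu=e^{\gamma t}dt\,d\theta$. Then
$|Du|=|x||\nabla u|$ and $|x|^{-p}dx=d\mu$. So \eqref{eq:vector} and
Lemma~\ref{lem:picone} hold with $D$ and $d\mu$ in place of $\nabla$ and $dx$.
From now on $\xi,\eta,Y$ are defined by means of $D$.

Let $\vartheta=\arcsin\theta_n$ be the latitude, and put
\[
 y=\frac1{1-|\vartheta|},\qquad s=t-y\qquad\text{for }|\vartheta|<1 .
\]
On the two polar caps $\{|\vartheta|\ge1\}$ we set $y=\infty$ and $s=-\infty$. In
each hemisphere, the sets $\{s<\mathrm{const}\}$ are nested horns that shrink to
the cap as $t\to\infty$.

Let $G=0$ on $(-\infty,0]$, $G=1$ on $[1,\infty)$, and
$G(r)=e^{-1/r}/(e^{-1/r}+e^{-1/(1-r)})$ on $(0,1)$. Define
\[
 g(r)=G(4r)G(2-4r)\quad(r\le1),\qquad g(r+1)=g(r)\quad(r\ge0),
\]
\[
 b(y)=G(y-2)\exp\Bigl(-\beta\int_0^yG(r-3)\,dr\Bigr).
\]
Thus $g=0$ on $(-\infty,0]\cup[\frac12,1]$ and $g'\ge1/C$ on
$[\frac1{16},\frac3{16}]$. Also $b=0$ for $y\le2$ and $b=e^{-\beta(y-7/2)}$ for
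$y\ge4$. We set
\begin{equation}\label{eq:U}
 \phi=\varepsilon\,b(y)\,g(s/h),\qquad U=e^\phi,\qquad
 V=\frac{\Delta_pU}{U^{p-1}},
\end{equation}
with $\phi=0$ on the caps. Then $1\le U\le e^\varepsilon$, and $U=1$, $V=0$ for
$t\le2$. The following lemma is proved in Appendix~\ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
The functions $\phi$ and $|x|^pV$ are smooth on the cylinder. For every $j\ge0$,
\[
 |D^j\phi|\le C(n,p,h,j)\,\varepsilon,\qquad
 |D^j(|x|^pV)|\le C(n,p,h,j)\,\varepsilon^{p-1}.
\]
\end{lemma}

Once $h$ has been chosen, we fix $\varepsilon\le\frac14$ so that
$\|\phi\|_{C^2}\le1$ and $|x|^p|V|\le\min\{1,\varepsilon_0\}$. We shall also take
$\delta\le\frac14$.

For $T>1$, Lemma~\ref{lem:standard}(ii) provides a solution $W_T$ in $\{|t|<T\}$
with $U\le W_T\le e^\delta U$ and with boundary values
$e^{\delta G(1/2-\vartheta)}U$. It is unique by comparison, so it depends only
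on $t$ and $\vartheta$. The interior and boundary gradient estimates, applied on
slabs of unit length, show that $z=\log(W_T/U)$ satisfies
\begin{equation}\label{eq:zbasic}
 |z|\le\delta,\qquad |\xi|+|Dz|+|Y|\le C,\qquad
 z=0\ \text{ on }\{|t|=T,\ \vartheta\ge\tfrac12\}.
\end{equation}
The estimates that follow take place in the hemisphere $\vartheta>0$. They use
only \eqref{eq:zbasic} and the equation. Since $\phi$ is even in $\vartheta$,
they apply equally to $e^{-\delta}W_T$, that is, to $z-\delta$, in the
hemisphere $\vartheta<0$.

\subsection{A Poincar\'e--Hardy inequality in a layer}

We measure energy with the shifted power functions of \cite{DE},
\[
 \Psi_a(r)=(a+r)^{p-2}r^2\quad(a,r\ge0),\qquad \D=\Psi_{|\xi|}(|Dz|).
\]
The quotient $\Psi_a(r)/r$ is nondecreasing in $r$, and
$\Psi_a(2r)\le2^{p_+}\Psi_a(r)$. Since $|\xi|+|\eta|$ is comparable to
$|\xi|+|Dz|$, \eqref{eq:vector} and \eqref{eq:zbasic} give, for all $r\ge0$,
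\begin{equation}\label{eq:Dprops}
 |Dz|^{p_+}\le C\D\le C^2\,Y\cdot Dz,\qquad
 |Y|\,r\le C\D+C\Psi_{|\xi|}(r).
\end{equation}
We also need a Jensen inequality. If $f\ge0$ has mean $\bar f$, then
$f\mathbf 1_{\{f\ge\bar f/2\}}$ has mean at least $\bar f/2$. Hence the mean of
$\Psi_a(f)$ is at least $\Psi_a(\bar f/2)\ge2^{-p_+}\Psi_a(\bar f)$.

For an integer $k\ge0$, let $I=(kh,(k+1)h)$. For a subinterval $I'\subset I$,
put
\[
 L_k(I')=\{0<\vartheta<1,\ s\in I',\ kh+7<t<T\},\qquad L_k=L_k(I).
\]
On $L_k$ we use the coordinates $(s,t)$ and the functions
\[
 \tau=t-kh,\qquad d=h\tau^{-2},\qquad
 a=\varepsilon h^{-1}\tau^2e^{-\beta\tau},
\]
which depend only on $t$. Here $d$ is the width of the layer and $a$ is the size
of $\xi$ in it. Indeed $6<\tau-1<y<\tau$ and $\vartheta=1-1/(t-s)$. In these
coordinates, therefore,
\begin{equation}\label{eq:coords}
 d\mu\simeq e^{\gamma t}\tau^{-2}\,ds\,dt,\qquad
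 |\partial_sz|\le2\tau^{-2}|Dz|,\qquad |\partial_tz|\le2|Dz|,\qquad
 |Ds|\le2\tau^2,
\end{equation}
where $\simeq$ means comparable up to a factor $C$. The vectors $Dt$ and $Dy$
are orthogonal, $|Dy|=y^2$, and
\begin{equation}\label{eq:Dphi}
 \xi=\varepsilon h^{-1}bg'\,Dt+\varepsilon\bigl(b'g-h^{-1}bg'\bigr)Dy .
\end{equation}
Let $I^{\rm sl}=kh+(\frac h{16},\frac{3h}{16})$ be the sloped part of $I$, and
let $I^{\rm fl}=kh+(\frac h2,h)$ be its flat part. Since $b'=-\beta b$ on $L_k$,
\begin{equation}\label{eq:xi}
 |\xi|\le Ca\ \text{ on }L_k,\qquad |\xi|\ge a/C\ \text{ on }L_k(I^{\rm sl}),
 \qquad \xi=0\ \text{ on }L_k(I^{\rm fl}).
\end{equation}

The growth of $\mu$ gives a Hardy inequality along the layer. This is where
$p\ne n$ is used.

\begin{lemma}\label{lem:hardy}
For $q\in\{p_-,p_+\}$, $0\le\nu\le p$ and any subinterval $I'\subset I$,
\[
 \int_{L_k(I')}a^\nu|z|^q\,d\mu\le C\int_{L_k(I')}a^\nu|Dz|^q\,d\mu .
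\]
\end{lemma}

\begin{proof}
Let $\omega(t)=e^{\gamma t}\tau^{-2}a^\nu$. Since $\beta p\le\gamma/4$, we have
for $t'\ge t$
\[
 \frac{\omega(t')}{\omega(t)}\ge
 \frac{e^{(\gamma-\beta p)(t'-t)}}{(1+t'-t)^2}\ge C^{-1}e^{\gamma(t'-t)/2}.
\]
As $z(s,T)=0$, it follows that
\[
 \omega(t)^{1/q}|z(s,t)|\le C\int_t^Te^{-\gamma(t'-t)/(2q)}\,
 \omega(t')^{1/q}|\partial_tz(s,t')|\,dt' .
\]
Apply Young's convolution inequality, integrate in $s$, and use
\eqref{eq:coords}.
\end{proof}

We next name the poorly conducting part $I^-$ and the well conducting part
$I^+$ of the layer, together with a comparison function $\Phi$:
\[
 (I^-,I^+,\Phi)=
 \begin{cases}
 (I^{\rm fl},I^{\rm sl},\Psi_0),&p>2,\\
 (I^{\rm sl},I^{\rm fl},\Psi_a),&p<2.
 \end{cases}
\]
In both cases \eqref{eq:xi} gives, for all $r\ge0$,
\begin{align}
 &\Phi(r)\le C\Psi_{|\xi|}(r)\quad\text{and}\quad
 \Phi(r)\le a^{p-p_+}r^{p_+}&&\text{on }L_k,\label{eq:Phi1}\\
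 &\Psi_{|\xi|}(r)\le C\Phi(r)&&\text{on }L_k(I^-),\label{eq:Phi2}\\
 &a^{p-p_-}r^{p_-}\le C\Psi_{|\xi|}(r)&&\text{on }L_k(I^+).\label{eq:Phi3}
\end{align}
Because $p\ne2$, the exponents $p_-$ and $p_+$ differ. For small $z$, the energy
in $L_k(I^+)$ can therefore pay for a cutoff across $L_k(I^-)$, however thin the
layer is.

\begin{lemma}\label{lem:layer}
If
\begin{equation}\label{eq:small}
 |z|\le a\,d^{\,p_+/(p_+-p_-)}\qquad\text{on }L_k,
\end{equation}
then
\[
 \int_{L_k(I^-)}\Psi_{|\xi|}\Bigl(\frac{|z|}d\Bigr)d\mu\le C\int_{L_k}\D\,d\mu .
\]
\end{lemma}

\begin{proof}
Fix $t$. For $s\in I^-$ and $s'\in I^+$, \eqref{eq:coords} gives
\[
 \frac{|z(s,t)|}d\le\frac{|z(s',t)|}d+\frac2h\int_I|Dz|\,ds .
\]
Apply $\Phi$, use its doubling and Jensen inequalities, and average over $s$ and
$s'$. Both intervals $I^\pm$ have length at least $h/8$. By \eqref{eq:Phi1} and
\eqref{eq:Phi2},
\[
 \int_{I^-}\Psi_{|\xi|}\Bigl(\frac{|z|}d\Bigr)ds
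 \le C\int_{I^+}\Phi\Bigl(\frac{|z|}d\Bigr)ds+C\int_I\D\,ds .
\]
By \eqref{eq:Phi1} and \eqref{eq:small},
\[
 \Phi\Bigl(\frac{|z|}d\Bigr)
 \le a^{p-p_-}|z|^{p_-}\Bigl(\frac{|z|}a\Bigr)^{p_+-p_-}d^{-p_+}
 \le a^{p-p_-}|z|^{p_-}.
\]
Now integrate against $e^{\gamma t}\tau^{-2}dt$. Lemma~\ref{lem:hardy} and
\eqref{eq:Phi3} give
\[
 \int_{L_k(I^+)}a^{p-p_-}|z|^{p_-}d\mu
 \le C\int_{L_k(I^+)}a^{p-p_-}|Dz|^{p_-}d\mu\le C\int_{L_k}\D\,d\mu,
\]
which finishes the proof.
\end{proof}

\subsection{Trapping of the energy}

Let $\kappa=G(y-5)$ for $\vartheta>0$, and $\kappa=0$ for $\vartheta\le0$. The
energy of the $k$th horn is
\[
 E_k=\int_{\{s<kh,\ |t|<T\}}\kappa\,\D\,d\mu .
\]
The domain of integration includes the upper cap, where $\kappa=1$. Since
$\kappa=1$ on $L_k$ as well,
\begin{equation}\label{eq:increment}
 \int_{L_k}\D\,d\mu\le E_{k+1}-E_k .
\end{equation}
We show that the energy of each horn is bounded by the weight $e^{\gamma kh}$ at
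its mouth, uniformly in $T$. The proof combines Widman's hole-filling \cite{Wid}
with a downward induction that supplies \eqref{eq:small}.

\begin{proposition}\label{prop:trap}
One can choose $h$, then $\varepsilon$ as above, and then $\delta$, all
independent of $T$, so that for some $N=N(n,p)$ and every $k\ge0$
\begin{equation}\label{eq:trap}
 E_k\le N\delta e^{\gamma kh},\qquad |z|\le e^{-2\beta y}\quad\text{on }L_k .
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: a one-sided recursion.}
Suppose that \eqref{eq:small} holds on $L_k$. Let $\chi=\chi(s)$ equal $1$ to
the left of $I^-$ and $0$ to its right, and let it be linear on $I^-$. Then
$|\chi'|\le8/h$. The function $\chi\kappa z$ is Lipschitz and vanishes for
$|t|=T$, which suffices for the test in \eqref{eq:cacc}. Hence, by
\eqref{eq:Dprops},
\[
 E_k\le C\int|z|\,|Y|\,|D(\chi\kappa)|\,d\mu .
\]
Outside $L_k$, the integrand is supported in $\{t\le kh+7,\ y\le7\}$, where it is
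at most $C\delta/h$. This part contributes at most
$Ch^{-1}\delta e^{\gamma kh}$. In $L_k$ we have $\kappa=1$ and
$|D\chi|\le16/d$, and $D\chi$ is supported in $L_k(I^-)$. By \eqref{eq:Dprops}
and Lemma~\ref{lem:layer},
\begin{equation}\label{eq:pre}
 E_k\le C_0\int_{L_k}\D\,d\mu+C_0h^{-1}\delta e^{\gamma kh}.
\end{equation}
With $\varrho=C_0/(1+C_0)<1$, \eqref{eq:increment} turns this into
\begin{equation}\label{eq:rec}
 E_k\le\varrho E_{k+1}+h^{-1}\delta e^{\gamma kh}.
\end{equation}
The number $\varrho$ does not depend on $h$, $\varepsilon$ or $\delta$. We now
fix $h$ so that $\varrho e^{\gamma h}<1$, and set
\[
 N=\frac1{h(1-\varrho e^{\gamma h})}\ge\frac{C_0}h .
\]
We then fix $\varepsilon$ as described after Lemma~\ref{lem:smooth}.

\step{Step 2: from energy to smallness.}
Suppose that $E_{k+1}\le N\delta e^{\gamma(k+1)h}$. By Lemma~\ref{lem:hardy},
\eqref{eq:Dprops} and \eqref{eq:increment},
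\[
 \int_{L_k}|z|^{p_+}d\mu\le CN\delta e^{\gamma kh}.
\]
Extend $z$ by zero to $t\ge T$. It is then $C$-Lipschitz in $(s,t)$ on
$I\times(kh+7,\infty)$. Fix a point $(s,t)$ of $L_k$ and put $m=|z(s,t)|\le1$.
The rectangle $I\times(t,t+1)$ contains a square of side $hm/C$ on which
$|z|\ge m/2$. Therefore, by \eqref{eq:coords},
\[
 h^2m^{p_++2}\le C\tau^2e^{-\gamma t}\int_{L_k}|z|^{p_+}d\mu
 \le CN\delta\,\tau^2e^{-\gamma\tau}\le CN\delta\,e^{-\gamma\tau/2}.
\]
By the choice of $\beta$,
\begin{equation}\label{eq:point}
 |z|\le(CNh^{-2}\delta)^{1/(p_++2)}e^{-2\beta\tau}\qquad\text{on }L_k .
\end{equation}
The right side of \eqref{eq:small} is a positive constant times a power of
$\tau$ times $e^{-\beta\tau}$. It is thus at least $\delta_1e^{-2\beta\tau}$ for
all $\tau\ge7$, with some $\delta_1=\delta_1(n,p,h,\varepsilon)\in(0,1)$. We fix
$\delta$ so that the constant in \eqref{eq:point} is at most $\delta_1$. Then
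\eqref{eq:small} holds on $L_k$. Since $y<\tau$, so does the second inequality
in \eqref{eq:trap}.

\step{Step 3: downward induction.}
If $kh+7\ge T$, then $L_k$ is empty, and \eqref{eq:trap} follows from
\eqref{eq:pre}. Suppose that \eqref{eq:trap} holds for $k+1$, where $k\ge0$.
Step~2 gives the pointwise bound and \eqref{eq:small} on $L_k$. So
\eqref{eq:rec} applies, and
\[
 E_k\le\bigl(\varrho e^{\gamma h}N+h^{-1}\bigr)\delta e^{\gamma kh}
 =N\delta e^{\gamma kh}.\qedhere
\]
\end{proof}

\subsection{Completion of the construction}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Along a sequence $T\to\infty$, the functions $W_T$ converge in $C^1_\loc$ to a
solution $W$ in $\Rp$ with $1\le U\le W\le e^\delta U\le2$. The bounds
\eqref{eq:symbol} follow from Lemma~\ref{lem:smooth}. Let $z=\log(W/U)$.
Proposition~\ref{prop:trap}, applied in both hemispheres, gives on the set
$\{s\ge0,\ 8\le y<\infty\}$
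\begin{equation}\label{eq:final}
 |z|\le e^{-2\beta y}\quad\text{if }\vartheta>0,\qquad
 |z-\delta|\le e^{-2\beta y}\quad\text{if }\vartheta<0 .
\end{equation}
By \eqref{eq:Dprops} and the bound for $E_0$, it also gives
\begin{equation}\label{eq:caps}
 \int_{\{|\vartheta|\ge1\}}|Dz|^{p_+}e^{\gamma t}\,dt\,d\theta<\infty .
\end{equation}

We prove (i). On $\{s=0\}$ we have $y=t$. As $t\to\infty$ along this set, $z$
tends to $0$ in one hemisphere and to $\delta$ in the other. So $U$ and $W$ are
not proportional. If $p<n$, then $U=1$ in $B_1$, and $W$ is bounded and
$p$-harmonic in $B_1\setminus\{0\}$. The origin is therefore removable
\cite[Theorem~7.36]{HKM}.

If $p>n$, then $V=0$ outside $B_1$. Let $u$ be either $U$ or $W$. Let $v$ be a
positive supersolution outside a compact set $F$, as in the definition of minimal
growth, with $u\le v$ on $\partial F$. For large $r$, testing with a cutoff
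function times $v^{1-p}$ gives
\[
 \int_{B_{2r}\setminus B_r}|\nabla\log v|^p\le Cr^{n-p},
\]
and the same bound holds for $u$. Apply the last assertion of
Lemma~\ref{lem:picone} to $u$ and the supersolution $\lambda v$, where
$\lambda>1$. Take $\chi=1$ in $B_r$ and $\chi=0$ outside $B_{2r}$, with
$|\nabla\chi|\le C/r$. Since $u\le2$, H\"older's inequality bounds the right side
of \eqref{eq:cacc} by $Cr^{n-p}$, which tends to zero. Hence
$(u/v-\lambda)^+$ is locally constant. It vanishes near $\partial F$, so it is
zero. Letting $\lambda\to1$ shows that $u$ has minimal growth.

To prove (ii), we blow down this example. Translate $U$, $W$ and $|x|^pV$ by
$t\mapsto t+j$ and let $j\to\infty$ along a subsequence. The potentials converge
in $C^\infty_\loc$, and the limit satisfies \eqref{eq:symbol}. The solutions
converge in $C^1_\loc$. In the limit, \eqref{eq:final} holds wherever
$8\le y<\infty$. So the limiting function $z$ equals $0$ on $\{\vartheta=1\}$ and
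$\delta$ on $\{\vartheta=-1\}$. By \eqref{eq:caps}, it is constant on each cap.
This proves (ii), with $\Gamma=\{\vartheta>1\}$ and $\lambda=e^\delta$.
\end{proof}

\appendix
\section{Technical details on the smoothness of the potential}
\label{app:smooth}

Since $A$ need not be smooth at the origin, we have to control how $D\phi$
approaches its zeros. Call a bounded smooth function or vector field $f$
\emph{tame} if
\[
 |D^jf|\le C_{j,\lambda}|f|^\lambda
 \qquad\text{for all }j\ge1\text{ and }0<\lambda<1 .
\]
Products of tame functions are tame, and so are vectors with tame components. In
this appendix, constants may depend on $h$, $j$ and $\lambda$.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
On $(0,1)$ we have $G'=G(1-G)(r^{-2}+(1-r)^{-2})$. Near $r=0$, both $G$ and $G'$
are at least $c\,e^{-1/r}$, while every derivative of $G$ is at most a negative
power of $r$ times $e^{-1/r}$. The same holds for $G'$ near $r=1$, with $1-r$ in
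place of $r$. So $G$ and $G'$ are tame. Piece by piece, $g$ and $g'$ are
rescalings of these functions, and are tame too. For $y\le3$ we have
$b=G(y-2)$. For $y\ge3$ we have $b'=-\beta G(y-3)b$ and $|b^{(j)}|\le Cb$. Hence
$b$ and $b'$ are tame.

It follows that $f=(b(y)g'(s/h),\,b'(y)g(s/h))$ is tame as a function of
$(s,y)$. Moreover, $|f|\le Ce^{-\beta y}$, and $f=0$ for $y\le2$. Put
$\Xi=\varepsilon^{-1}D\phi$, which does not depend on $\varepsilon$. By
\eqref{eq:Dphi}, which is valid for all $1<y<\infty$, we have $|f|\le C|\Xi|$.
For $y\ge2$, the derivatives of $y$ and $s$ on the cylinder are bounded by powers
of $y$. Therefore
\[
 |D^j\Xi|\le Cy^{N_j}|f|^\lambda
\]
for suitable exponents $N_j$. These bounds tend to zero as $y\to\infty$, so
$\phi$ is smooth across the boundaries of the caps and satisfies the stated
estimate. Since $|f|\le Ce^{-\beta y}$, the factor $y^{N_j}$ is absorbed by
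decreasing $\lambda$ slightly. Thus $\Xi$ is tame.

On the open set $\{\Xi\ne0\}$, the chain rule gives, for $j\ge1$ and $\lambda$
close enough to $1$,
\[
 |D^jA(\Xi)|\le C\sum_{i=1}^j|\Xi|^{p-1-i}|\Xi|^{i\lambda}\le C|\Xi|^{(p-1)/2}.
\]
So $A(\Xi)$ and all its derivatives are bounded on this set and tend to zero at
its boundary. Since $A(\Xi)=0$ elsewhere, $A(\Xi)$ is smooth on the cylinder.
Finally, \eqref{eq:U} gives
\[
 |x|^pV=\varepsilon^{p-1}\bigl(\operatorname{div}A(\Xi)+\gamma A(\Xi)\cdot Dt\bigr)
 +(p-1)\varepsilon^pA(\Xi)\cdot\Xi ,
\]
and the estimate for $|x|^pV$ follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} W. Allegretto and Y. X. Huang, A Picone's identity for the
$p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998), 819--830.
\bibitem{CT} M. Cuesta and P. Tak\'a\v c, A strong comparison principle for
positive solutions of degenerate elliptic equations, \emph{Differential Integral
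Equations} 13 (2000), 721--746.
\bibitem{DS} L. Damascelli and B. Sciunzi, Harnack inequalities, maximum and
comparison principles, and regularity of positive solutions of $m$-Laplace
equations, \emph{Calc. Var. Partial Differential Equations} 25 (2006), 139--159.
\bibitem{DiB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions
of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983), 827--850.
\bibitem{DE} L. Diening and F. Ettwein, Fractional estimates for
non-differentiable elliptic systems with general growth, \emph{Forum Math.} 20
(2008), 523--556.
\bibitem{FP1} M. Fraas and Y. Pinchover, Positive Liouville theorems and
asymptotic behavior for $p$-Laplacian type elliptic equations with a Fuchsian
potential, \emph{Confluentes Math.} 3 (2011), 291--323; arXiv:1003.5452.
\bibitem{FP2} M. Fraas and Y. Pinchover, Isolated singularities of positive
solutions of $p$-Laplacian type equations in $\R^d$, \emph{J. Differential
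Equations} 254 (2013), 1097--1119; arXiv:1008.3873.
\bibitem{FSS} B. Franchi, R. Serapioni and F. Serra Cassano, Irregular solutions
of linear degenerate elliptic equations, \emph{Potential Anal.} 9 (1998),
201--216.
\bibitem{GP} R. K. Giri and Y. Pinchover, Positive Liouville theorem and
asymptotic behaviour for $(p,A)$-Laplacian type elliptic equations with Fuchsian
potentials in Morrey space, \emph{Anal. Math. Phys.} 10 (2020), Paper No.~67.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear
Potential Theory of Degenerate Elliptic Equations}, Oxford University Press,
1993.
\bibitem{KV} S. Kichenassamy and L. V\'eron, Singular solutions of the
$p$-Laplace equation, \emph{Math. Ann.} 275 (1986), 599--615.
\bibitem{Lie} G. M. Lieberman, Boundary regularity for solutions of degenerate
elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.
\bibitem{MZ} S. Ma and S. Zang, Isolated singularities of $k$-Hessian equations,
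arXiv:2610.29079.
\bibitem{New} M. H. A. Newman, \emph{Elements of the Topology of Plane Sets of
Points}, 2nd ed., Cambridge University Press, 1951.
\bibitem{Pin} Y. Pinchover, On positive Liouville theorems and asymptotic
behavior of solutions of Fuchsian type elliptic operators, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 313--341.
\bibitem{PT} Y. Pinchover and K. Tintarev, Ground state alternative for
$p$-Laplacian with potential term, \emph{Calc. Var. Partial Differential
Equations} 28 (2007), 179--201.
\bibitem{Ser} J. Serrin, Local behavior of solutions of quasi-linear equations,
\emph{Acta Math.} 111 (1964), 247--302.
\bibitem{Tol83} P. Tolksdorf, On the Dirichlet problem for quasilinear equations
in domains with conical boundary points, \emph{Comm. Partial Differential
Equations} 8 (1983), 773--817.
\bibitem{Tol84} P. Tolksdorf, Regularity for a more general class of quasilinear
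elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.
\bibitem{Wid} K.-O. Widman, H\"older continuity of solutions of elliptic
systems, \emph{Manuscripta Math.} 5 (1971), 299--308.
\bibitem{XY} M. Xu and H. Yang, Isolated singularities of weak solutions to the
quasilinear Lane--Emden equation, arXiv:2611.30803.
\bibitem{Yang} H. Yang, Asymptotic behavior of solutions to the critical
$p$-Laplace equation near isolated singularities, arXiv:2611.09440.
\end{thebibliography}

\end{document}
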